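\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}

\title{Nematic phase in the monomer-dimer model of Heilmann and Lieb with end-to-end attraction in dimensions $d\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dimers on $\Z^d$, $d\ge3$, at chemical potential $\mu$, with an attraction of strength $a>0$ between dimers placed end to end. This is the higher-dimensional form of Model~I of Heilmann--Lieb (1979). Its ground states single out no axis: in three dimensions, every layer may choose its own direction. We prove that the model is nevertheless a nematic at low temperature, for all $\mu+a>0$. It has exactly $d$ extremal periodic Gibbs measures. Each has one dominant axis, is invariant under all lattice translations, and has exponentially decaying correlations. The axis is selected entropically, by rare transverse defects that synchronize neighboring lines of dimers. To exclude positional order we construct a positive loop representation for two independent samples. This removes, in $d\ge3$, the restriction $\mu<3a$ present in the best result for the planar model.
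\end{abstract}

\section{Introduction}

A nematic liquid crystal is a fluid with an axis: its elongated molecules point in a common direction, but their positions have no long-range order. To derive such a phase from a microscopic model, one must prove order and disorder at once. The system has to be cold enough to break rotational symmetry, and yet it must not crystallize.

Dimers that attract each other end to end are perhaps the simplest candidate. The attraction joins them into long straight rods, and the rods can slide past each other. In the plane, energy alone makes the rods parallel. In space it does not, since rods in different layers can cross at no cost. If the three-dimensional system has an axis, that axis must be chosen by entropy.

\subsection{Mathematical background}

Without attraction, monomer-dimer systems have no phase transition~\cite{HL72}. In 1979, Heilmann--Lieb~\cite{HL79} introduced the model with end-to-end attraction on $\Z^2$ as their Model~I. They proved orientational order at low temperature for $\mu+a>0$ and conjectured that there is no positional order. Alberici~\cite{Alb} proved the latter for a variant that favors one orientation. Jauslin--Lieb~\cite{JL} proved it for Model~I in a restricted range of parameters, and He~\cite{He25} enlarged the range to $\mu<3a$. Nematic phases have also been established for long hard rods on $\Z^2$~\cite{IVZ,DG}, for hard plates in $\mathbb R^3$~\cite{DGJ}, and for dimers with a lateral attraction~\cite{He26}.

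In 1980, Abraham--Heilmann~\cite{AH} carried the reflection-positivity argument over to two interacting dimer models on $\Z^3$, without determining the orientational structure of the ordered phase; see the account in~\cite[Section~1.1]{He26b}. To our knowledge, for end-to-end attraction in $d\ge3$, neither a common axis nor the absence of positional order has been proved for any values of $\mu$ and $a$. Simulations of a related model of self-assembling rods favor a common axis~\cite{ATT}. The Bricmont--Slawny theory of entropic selection~\cite{BS} does not apply directly, because two vacancies on a rod can be separated arbitrarily far at no extra cost.

Our starting point is the recent work of He~\cite{He26b} on tetramers. There, layers that do not interact are synchronized because matching layers admit more transverse defects. The effect is detected by a chessboard estimate on a mesoscopic scale, through a map that erases some defects and inserts others. We use this idea twice: to select the axis and, with signed weights, to rule out positional order.

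\subsection{Model and main results}

A \textbf{configuration} $\sigma$ is a set of pairwise disjoint edges of $\Z^d$, called \textbf{dimers}. Uncovered sites are \textbf{vacancies}. Two edges are \textbf{linked} if they have the form $\{x-e_i,x\}$ and $\{x+e_i,x+2e_i\}$. The formal Hamiltonian is
\begin{equation}\label{eq:H}
H(\sigma)=-\mu|\sigma|-a\,\#\{\text{linked pairs of dimers in }\sigma\}.
\end{equation}
Gibbs measures at inverse temperature $\beta$ are defined by the DLR equations. A measure is \textbf{periodic} if it is invariant under a full-rank lattice of translations. We write
\[
\eps=e^{-\beta a},\qquad \tau=e^{-3\beta a},\qquad h=e^{-\beta(\mu+3a)/2}.
\]
Among dimers of one direction, $\tau$ is the weight of an isolated transverse dimer and $h$ that of an isolated vacancy.

For $\mu+a>0$, the configurations of least energy are obtained by partitioning $\Z^d$ into axis-parallel lines and filling each line with dimers in one of two ways. In $d=3$, for instance, every horizontal layer may use either horizontal direction.

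\begin{theorem}[Nematic order]\label{thm:main}
Let $d\ge3$, $a>0$ and $\mu+a>0$. There are $\beta_0,C>0$ such that, for all $\beta\ge\beta_0$, the model has Gibbs measures $\P_1,\dots,\P_d$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\P_i$ is extremal. Every symmetry of $\Z^d$ that maps the direction $\pm e_i$ to $\pm e_j$ maps $\P_i$ to $\P_j$. In particular, $\P_i$ is invariant under all translations.
\item $\P_i(e\in\sigma)\ge\frac12-C(h+\tau)$ for edges $e$ parallel to $e_i$, and $\P_i(e\in\sigma)\le C\tau$ for all other edges.
\item Let $A$ be a set of sites in a box $\BB$, at distance $L$ from the complement of $\BB$. Let $|f|,|g|\le1$, where $f$ depends on the dimers meeting $A$ and $g$ on those meeting the complement of $\BB$. Then, with $\ell\le2e^{\beta(\mu+8a)}$ as in~\eqref{eq:scales},
\[
|\operatorname{Cov}_{\P_i}(f,g)|\le C|A|e^{-L/\ell}.
\]
\item Every periodic Gibbs measure is a convex combination of $\P_1,\dots,\P_d$.
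\end{enumerate}
\end{theorem}

The condition $\mu+a>0$ is the natural one, since for $\mu+a<0$ the empty configuration has the least energy. One step of the proof for $\mu\ge3a$, Lemma~\ref{lem:span}, needs $d\ge3$. We therefore do not settle the planar conjecture in that range.

\subsection{Proof strategy}

\subsubsection{One axis}

On a mesoscopic scale, a typical configuration is a partition into lines with small isolated defects. Suppose that a line of $e_1$-dimers has a neighboring parallel line that is crossed by dimers of other directions. We count the plaquettes between the two lines that carry two transverse dimers. Such a plaquette costs $4a$ between two lines of $e_1$-dimers, but at least $6a$ between two crossed lines. As in~\cite{He26b}, matching neighbors admit more transverse defects.

We cannot repair a mismatch by moving layers, as is done in~\cite{He26b}. Instead we use that the count can be read from either side of the mirror plane between the lines. If it is small, it is atypical for the first line and its mirror image. If it is large, it is atypical for the second line and its mirror image. The chessboard estimate makes both cases very unlikely.

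\subsubsection{No positional order}

We compare two independent samples. Without attraction, their symmetric difference consists of paths and cycles that can be swapped between the samples independently~\cite{vdB99}. The attraction ties paths together wherever two defects touch. For $\mu<3a$, vacancies end the paths before they can branch, and disagreement percolation~\cite{vdB93} applies as in~\cite{He25}.

For large $\mu$, a path meets exponentially many ties before it ends, so the ties cannot be neglected. We remove them exactly. Seen from outside, a cluster of touching defects acts as a signed linear combination of sequences of isolated defects. Those sequences are far more likely than the cluster, so the total weights stay positive after the substitution. This gives new paths, which can again be swapped independently. The positivity property is a form of McQuillan's windability~\cite{McQ}. Its use is in the spirit of cluster swapping~\cite{She} and of loop representations for quantum spins~\cite{Toth,AN}.

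\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:defects} describes configurations with sparse defects. Section~\ref{sec:orient} proves orientational order. Section~\ref{sec:liquid} rules out positional order. Section~\ref{sec:nematic} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Constants $C,c>0$ depend only on $d,\mu,a$, and $\beta$ is always large. We omit integer parts where they play no role. Distances are in the sup-norm, and two points are \textbf{$\boxtimes$-adjacent} if they are at distance one. The side of a box is counted in sites. An event is \textbf{$T$-local} if it depends only on the dimers meeting $T$.

Let $\chi_i(x)$ indicate that $x$ is covered by a dimer parallel to $e_i$, and let $\chi_0(x)$ indicate a vacancy. An edge $\{x,x+e_i\}$ with $\chi_i(x)\ne\chi_i(x+e_i)$ is a \textbf{broken link}. Up to a constant, \eqref{eq:H} equals
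\begin{equation}\label{eq:shift}
\frac{\mu+a}{2}\,\#\{\text{vacancies}\}+\frac a2\,\#\{\text{broken links}\}.
\end{equation}
Let $H_T(\sigma)$ be the part of~\eqref{eq:shift} that comes from sites and edges contained in $T$. For two samples, put $H_T^+=H_T(\sigma)+H_T(\sigma')$.

Set $E_*=d(\mu+8a)+6a$ and $K=\lceil2E_*/\min\{a,\mu+a\}\rceil$. Let $\ell$ and $R$ be the smallest powers of two with
\begin{equation}\label{eq:scales}
\ell\ge e^{\beta(\mu+8a)},\qquad R\ge16K(2K+1)^d,
\end{equation}
and let $D=4R$. Thus $K,R,D$ are constants. We write
\[
Q(x)=x+\{-2R+1,\dots,2R\}^d,\qquad B_z^k=\ell z+[-k\ell,k\ell]^d,
\]
and abbreviate $H_x=H_{Q(x)}$ and $H_x^+=H^+_{Q(x)}$. For a site $v$, let $z(v)\in\Z^d$ be a point with $v\in B^{1/2}_{z(v)}$.

\subsection{Reflection positivity and the chessboard estimate}

Let $\P^{\rm per}_L$ be the Gibbs measure on the torus of side $L=n!$, with $n$ large. With the energy~\eqref{eq:shift}, its partition function is at least one. It is reflection positive for coordinate hyperplanes that bisect edges~\cite{HL79}. Indeed, the dimer at a site next to such a plane either crosses the plane, points straight away from it, or does neither (this includes a vacancy). In these three states, the interaction of the site with its mirror image is the positive definite matrix
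\[
\begin{pmatrix}1&0&0\\0&1&\sqrt\eps\\0&\sqrt\eps&1\end{pmatrix}.
\]
The law of two independent samples is reflection positive as well.

A box $T$ whose sides divide $\ell$ generates a \textbf{grid}, the tiling by its successive mirror images, which we call \textbf{blocks}. The \textbf{dissemination} of a $T$-local event $E$ is the intersection $\cD$ of its mirror images in all blocks of the torus. Put
\[
\|E\|_{T,L}=\P_L^{\rm per}(\cD)^{|T|/L^d},\qquad \|E\|_T=\limsup_{L\to\infty}\|E\|_{T,L}.
\]
These quantities are subadditive in $E$. The chessboard estimate~\cite{FILS,Bis} states that $\P_L^{\rm per}(\bigcap_jE_j)\le\prod_j\|E_j\|_{T_j,L}$ whenever the $E_j$ are local to distinct blocks $T_j$ of one grid. The same holds for two samples. The following extension is due to Hadas--Peled~\cite{HP}; see also~\cite{BK,He25}.

\begin{proposition}\label{prop:chess}
If $\P$ is a periodic Gibbs measure, or a product of two such measures, and the $E_j$ are as above, then $\P(\bigcap_jE_j)\le\prod_j\|E_j\|_{T_j}$.
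\end{proposition}

\begin{proof}
Let $F=\bigcap_jE_j$ and $\rho>\prod_j\|E_j\|_{T_j}$. Take a lattice of translations in $\ell\Z^d$ that preserves $\P$ and under which the blocks $T_j$ have disjoint translates. Among the $M\asymp L^d$ translates of $F$ supported in $[3,L-3]^d$, let $X$ be the number that occur. The chessboard estimate gives $\E_L^{\rm per}(1+t)^X\le(1+t\rho)^M$ for $t>0$ and large $L$.

On that box, the marginal of $\P$ is at most $e^{O(L^{d-1})}$ times the marginal of $\P_L^{\rm per}$, as one sees by deleting the dimers near the boundary. Jensen's inequality then gives $\P(F)\log(1+t)\le\log(1+t\rho)$. Let $t\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $T$ is a cube of side $D$ or $4D$, then the events $\{H_T\ge E\}$ and $\{H_T^+\ge E\}$ satisfy $\|\cdot\|_{T,L}\le Ce^{-\beta E}$.
\end{lemma}

\begin{proof}
There are at most $C$ local configurations. Each disseminates to a single configuration with energy $H_T$ per block.
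\end{proof}

\subsection{Rare sets}

Following~\cite{HP}, a random set $\cB\subseteq\Z^d$ is \textbf{$q$-rare} if $\P(A\subseteq\cB)\le q^{|A|}$ for all finite $A$. We call it \textbf{rare} if this holds with $q=Ce^{-c\beta}$. The union of two $q$-rare sets is $2\sqrt q$-rare, whatever their joint law. Hence a union of boundedly many rare sets is rare.

An event is \textbf{$\rho$-controlled} if it is covered by finitely many intersections $\bigcap_jE_j$ as in Proposition~\ref{prop:chess}, such that all blocks lie in $B_0^5$, at most $C$ grids are used, and the products $\prod_j\|E_j\|_{T_j}$ sum to at most $\rho$.

\begin{lemma}\label{lem:control}
Let $\P$ be as in Proposition~\ref{prop:chess}, and let $E$ be $\rho$-controlled with $\rho\le Ce^{-c\beta}$. Then the set of $z$ for which the translate of $E$ by $\ell z$ occurs is rare, and it contains a given point with probability at most $\rho$.
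\end{lemma}

\begin{proof}
Suppose that $G$ grids are used and that the translates occur for all $z\in A$. Then at least $|A|/(11^dG)$ of these points are congruent modulo $11$ and use the same grid. Their blocks are distinct. A union bound and Proposition~\ref{prop:chess} bound the probability by $G2^{|A|}\rho^{|A|/(11^dG)}$. The one-point bound is immediate.
\end{proof}

The next lemma is a standard Peierls estimate (compare~\cite[Section~6]{HP}). It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:peierls}
Let $\cB$ be $q$-rare with $q$ small, and suppose that $\P(z\in\cB)\le\rho$ for all $z$. Almost surely, $\Z^d\setminus\cB$ has a unique infinite $\boxtimes$-component $I$. Moreover, $\P(z\notin I)\le C\sqrt\rho$, and $z$ is joined to distance $k$ by a $\boxtimes$-path outside $I$ with probability at most $(Cq)^{k+1}$.
\end{lemma}

\section{Ground states and defects}\label{sec:defects}

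\subsection{The background}

We say that $\sigma$ is \textbf{sparse} at $x$ if $H_x(\sigma)\le E_*$. We first show that a sparse configuration is close to a partition into lines. No classification of such partitions is needed.

\begin{proposition}\label{prop:background}
Let $\sigma$ be sparse at every site of a box $B$ with all sides at least $R$. There is a unique function $o:B\to\{1,\dots,d\}$, the \textbf{background}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $o(x)=i$, then $o=i$ on the whole $e_i$-line through $x$ in $B$.
\item Every cube of side $R$ in $B$ contains at most $R/16$ sites $x$ with $\chi_{o(x)}(x)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\partial_if(x)=f(x+e_i)-f(x)$, $\partial=\prod_j\partial_j$ and $\partial^{(i)}=\prod_{j\ne i}\partial_j$. Let $\rho_i=\partial_i\chi_i$. Call $x$ a \emph{defect} if $\chi_0(x)\neq0$ or some $\rho_i(x)\ne0$. By sparseness, there are at most $K$ defects within distance $2R-1$ of any site of $B$. So every $\boxtimes$-component $S$ of defects that meets $B$ has at most $K$ sites.

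Apply $\partial$ to the identity $\sum_{i=0}^d\chi_i=1$. The resulting equation at $x$ involves $\rho_i$ and $\chi_0$ only on $x+\{0,1\}^d$, which meets at most one component. Hence, for each $S$,
\begin{equation}\label{eq:syz}
\sum_{i=1}^d\partial^{(i)}(\rho_i\one_S)+\partial(\chi_0\one_S)=0 .
\end{equation}
Sum~\eqref{eq:syz} along an $e_i$-line. All terms containing $\partial_i$ vanish, so $\partial^{(i)}$ annihilates the line sums of $\rho_i\one_S$. A finitely supported function annihilated by a product of difference operators is zero. Thus these line sums vanish, and $\rho_i\one_S=\partial_ig_i^S$ for a function $g_i^S$ supported in the bounding box of $S$. By the same principle, \eqref{eq:syz} gives $\sum_ig_i^S=-\chi_0\one_S$.

Put $\bar\chi_i=\chi_i-\sum_Sg_i^S$. On $B$ we have $\partial_i\bar\chi_i=0$ and $\sum_{i\ge1}\bar\chi_i=1$. Also $\bar\chi_i=\chi_i$ at sites farther than $K$ from all defects. In a cube of side $R$, this leaves out at most $K(2K+1)^d\le R/16$ sites. In particular, $\bar\chi_i$ is the majority value of $\chi_i$ along each $e_i$-line, so it equals $0$ or $1$. Define $o(x)$ by $\bar\chi_{o(x)}(x)=1$. The majority description also gives uniqueness.
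\end{proof}

\subsection{The cost of defects}

Take $e_1$ as the reference direction. A site is \textbf{exceptional} if $\chi_1=0$ there. A \textbf{move} is a vacancy or a transverse dimer. A \textbf{gap} is a maximal run of exceptional sites along an $e_1$-line. A \textbf{rod} is a maximal run of linked transverse dimers. Each finite gap or rod ends in two broken links. So a family of moves that contains $v$ vacancies and meets $g$ gaps and $k$ rods accounts for the energy
\begin{equation}\label{eq:gk}
a(g+k)+\tfrac{\mu+a}2\,v .
\end{equation}
This is $E_0:=(\mu+3a)/2$ for one vacancy and $3a$ for one transverse dimer.

\begin{lemma}\label{lem:cost}
\begin{enumerate}[label=(\roman*)]
\item Suppose that the background equals $1$ on $Q(x)$. Then the energy~\eqref{eq:gk} of any family of moves within distance $R$ of $x$ is counted in $H_x$.
\item A family of at least two moves has $g+k+2v\ge4$. Hence, if $\mu\ge3a$, its energy is at least $4a$.
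\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because gaps and rods have at most $R/16$ sites, by Proposition~\ref{prop:background}(ii). For (ii), two vacancies give $g+2v\ge5$, and a vacancy and a dimer give $g+k+2v\ge5$. Two dimers give either $k\ge2$ and $g\ge2$, or $k=1$ and $g\ge4$.
\end{proof}

\section{Orientational symmetry breaking}\label{sec:orient}

\subsection{Synchronization of neighboring lines}

Let $n=\ell/D$. Cut the box $T=\{1,\dots,\ell\}\times\{1,\dots,D\}^{d-1}$ into cubes $Q_0,\dots,Q_{n-1}$ of side $D$, and let
\[
u_t=(tD+2R,2R,\dots,2R,1)\in Q_t .
\]
The $t$th \textbf{probe edge} is $\{u_t,u_t+e_1\}$. Together with its mirror image in the plane $x_d=\frac12$, it spans the $t$th \textbf{probe plaquette}. The plaquette is \textbf{flipped} if both of its $e_d$-edges are dimers. This event is local both to $T$ and to the mirror image of $T$. Define two $T$-local events.
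\begin{itemize}
\item $\cM^\parallel$: at least $n/4$ probe edges are dimers, and at most $\eps^4n/256$ probe plaquettes are flipped.
\item $\cM^\perp$: more than $\eps^4n/256$ probe plaquettes are flipped, and $H_{Q_t}\ge3a$ whenever the $t$th one is flipped.
\end{itemize}

\begin{theorem}[Synchronization estimate]\label{thm:sync}
Both $\|\cM^\parallel\|_T$ and $\|\cM^\perp\|_T$ are at most $\exp(-\eps^4n/512)$.
\end{theorem}

\begin{proof}
Let $\cD$ be the dissemination of the event in question, and write $\P=\P_L^{\rm per}$. Each probe plaquette is shared by two blocks, so the torus has $M=nL^d/(2|T|)$ of them. It suffices to show that $\P(\cD)\le32\exp(-\eps^4M/256)$.

\emph{The event $\cM^\perp$.} On $\cD$, at least $k=\lceil\eps^4M/256\rceil$ plaquettes are flipped. Each lies between two cubes of energy at least $3a$, and all these cubes are distinct blocks of one grid. By Lemma~\ref{lem:energy},
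\[
\P(\cD)\le\binom Mk(C\eps^3)^{2k}\le(C\eps^2)^k\le e^{-k}.
\]

\emph{The event $\cM^\parallel$.} We may assume that $\P(\cD)>0$. Let $e$ be a probe edge of some block, and let $\theta$ be the reflection in the adjacent mirror plane. Then $\cD=\cD_+\cap\theta\cD_+$ for an event $\cD_+$ in the half of the torus containing $e$. The Cauchy--Schwarz inequality for the reflection-positive form gives
\[
\P(e,\theta e\in\sigma\mid\cD)\ge\P(e\in\sigma\mid\cD)^2 .
\]
The average of $\P(e\in\sigma\mid\cD)$ over all probe edges is at least $1/4$.

Let $Y$ be the number of probe plaquettes covered by two parallel dimers, in either direction. By Jensen's inequality, $\E(Y\mid\cD)\ge M/16$. As $Y\le M$, it follows that $\P(Y\ge M/32\mid\cD)\ge1/32$. Let $X$ be the number of flipped plaquettes. Then
\begin{equation}\label{eq:XY}
\P(\cD)\le32\,\P\bigl(Y\ge M/32,\ X\le\eps^4M/256\bigr).
\end{equation}

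Condition on the set of plaquettes counted by $Y$ and on all other dimers. The directions of these plaquettes are then independent. Flipping one destroys at most four links, so each is flipped with probability at least $\eps^4/2$. Hence the conditional expectation of $e^{-X}$ is at most $\exp(-\eps^4Y/4)$. By Markov's inequality, the probability on the right of~\eqref{eq:XY} is at most $\exp(\eps^4M/256-\eps^4M/128)$.
\end{proof}

\subsection{The $d$ orientations}

A point $z\in\Z^d$ is \textbf{$i$-good} if $\sigma$ is sparse throughout $B_z^4$ and the background equals $i$ on $B_z^2$. It is \textbf{good} if it is $i$-good for some $i$. Let $\Omega_i$ be the event that the $i$-good points have an infinite $\boxtimes$-component. It is a tail event, invariant under $\ell\Z^d$. A periodic Gibbs measure is \textbf{$i$-oriented} if $\Omega_i$ has probability one.

\begin{proposition}\label{prop:orient}
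Under every periodic Gibbs measure, the set of points that are not good is rare, and almost surely exactly one of the events $\Omega_i$ occurs. Under an $i$-oriented measure, a given site is covered by a dimer not parallel to $e_i$ with probability at most $C\tau$, and is vacant with probability at most $C(h+\tau)$.
\end{proposition}

\begin{proof}
We show that the event that $0$ is not good is $C\tau^2$-controlled. By Lemma~\ref{lem:energy}, the failure of sparseness in $B_0^4$ contributes $C\ell^de^{-\beta E_*}\le C\tau^2$.

Suppose that $\sigma$ is sparse in $B_0^4$, but that $o(x)\ne o(y)$ for two neighbors $x,y\in B_0^2$. Neither value is the direction of $y-x$, by Proposition~\ref{prop:background}(i). After a symmetry, $y=x+e_d$ and $o(x)=1$. The same property shows that, for every $t$,
\[
o(x+te_1)=1,\qquad o(y+te_1)\notin\{1,d\}.
\]

Consider $\ell$ consecutive edges on the line through $x$, starting at first coordinate $0$. By Proposition~\ref{prop:background}(ii), at least $\ell/4$ of them are dimers. So some residue class modulo $D$ contains at least $n/4$ dimers. Place a translate $T'$ of $T$ so that its probe edges lie on the line through $y$, directly above this class.

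Suppose that a probe plaquette is flipped, and let $v$ be one of its two sites in $T'$. Put $k=o(v)\notin\{1,d\}$. Then $\chi_k(v)=0$, while on each side of $v$ the $e_k$-line has a site with $\chi_k=1$ within distance $R$. Also $\chi_d(v)=1$, while there is a site with $\chi_d=0$ within distance $R$ above $v$. This gives three broken links for each choice of $v$. All six are distinct and lie in the corresponding cube of $T'$, which therefore has energy at least $3a$.

Thus, depending on the number of flipped plaquettes, either $\cM^\perp$ occurs in $T'$ or $\cM^\parallel$ occurs in its mirror image. There are at most $C\ell^d$ placements, on at most $C$ grids. By Theorem~\ref{thm:sync} they contribute $C\ell^d\exp(-c\eps^4\ell)\le\tau^2$.

Lemma~\ref{lem:control} now shows that the points that are not good form a rare set. Adjacent good points have the same label, because their boxes $B^2_z$ share a cube of side $R$. So Lemma~\ref{lem:peierls} gives the claim about the $\Omega_i$.

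Finally, under an $i$-oriented measure, $z(x)$ fails to be $i$-good with probability at most $C\tau$. If it is $i$-good, a transverse dimer at $x$ forces $H_x\ge3a$ and a vacancy forces $H_x\ge E_0$, by Lemma~\ref{lem:cost}. Apply Lemma~\ref{lem:energy} and Proposition~\ref{prop:chess}.
\end{proof}

\section{Absence of positional order}\label{sec:liquid}

Throughout this section, $\sigma$ and $\sigma'$ are independent samples from two $1$-oriented measures. The main result is the following.

\begin{proposition}[Decoupling]\label{prop:decouple}
For $A,\BB,L,f,g$ as in Theorem~\ref{thm:main}(c),
\[
\bigl|\E\bigl[(f(\sigma)-f(\sigma'))\,g(\sigma)\bigr]\bigr|\le C|A|e^{-L/\ell}.
\]
\end{proposition}

In both ranges of $\mu$, we will swap the samples on a cluster around $A$. The following lemma bounds the probability that the cluster is too large.

\begin{lemma}\label{lem:reach}
Let $\cB'$ be a rare set. Consider the event that there is a $\boxtimes$-connected set of sites joining $A$ to within distance $\ell$ of $\BB^c$, with the following property. For each of its sites $v$ farther than $5\ell$ from $\BB^c$, either $z(v)\in\cB'$ or $z(v)$ is not $1$-good in one of the samples. This event has probability at most $C|A|e^{-L/\ell}$.
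\end{lemma}

\begin{proof}
Let $\cB$ be the union of $\cB'$ and the two sets of points that are not good. It is rare. The infinite component $I$ of its complement is $1$-good in both samples. On the event, the points $z(v)$ contain a $\boxtimes$-path outside $I$ from some $z(x)$, $x\in A$, to distance $L/\ell-C$. Apply Lemma~\ref{lem:peierls}.
\end{proof}

\subsection{Frequent vacancies: $\mu<3a$}

This case follows the disagreement-percolation approach of~\cite{He25}.

\begin{proof}[Proof of Proposition~\ref{prop:decouple} for $\mu<3a$]
Join two edges of $\sigma\triangle\sigma'$ if they share a site or are linked. Consider the components that meet $A$. If they stay at distance at least $3$ from $\BB^c$, swap $\sigma$ and $\sigma'$ on them. By the DLR equations, this involution preserves the joint law. It reverses the sign of $f(\sigma)-f(\sigma')$ and leaves $g(\sigma)$ unchanged.

If they do not, there is a self-avoiding nearest-neighbor walk from $A$ to within distance $3$ of $\BB^c$ with two properties. None of its sites is covered by a dimer of $\sigma\cap\sigma'$. Both ends of each transverse step are covered by transverse dimers of $\sigma$ or $\sigma'$. We show that Lemma~\ref{lem:reach} applies to this walk.

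Let $\kappa=\min\{3a-E_0,(\mu+a)/2\}>0$. Let $\lambda$ be the smallest power of two with $\lambda\ge e^{\beta(E_0+\kappa/2)}$. Fix an integer $m>2d(\mu+8a)/\kappa$ and put $m'=mD^d$. Call $x$ \emph{heavy} if $H_x^+\ge E_0+\kappa$. Let $z\in\cB'$ if $B_z^2$ contains one of the following:
\begin{enumerate}[label=(\arabic*)]
\item $2\lambda$ consecutive sites of an $e_1$-line, none exceptional in $\sigma$;
\item $m'$ heavy sites in a translate of $[-3\lambda m',3\lambda m']\times[-m',m']^{d-1}$.
\end{enumerate}

In case (2), $m$ of the heavy sites are congruent modulo $D$, so their cubes $Q(x)$ are distinct blocks of one grid. By Lemma~\ref{lem:energy}, the event is $C\ell^d(C\lambda e^{-\beta(E_0+\kappa)})^m$-controlled.

In case (1), some block of the standard $\lambda\times1\times\dots\times1$ grid has no exceptional site. The dissemination of this event has total weight $2^{L^{d-1}}$ on the torus of side $L$. On the other hand, we may fill each block with $e_1$-dimers and $2m$ vacancies, no two adjacent and none at an end. These fillings have total weight
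\[
\binom{\lambda/2-m-1}{2m}h^{2m}\ge ce^{m\beta\kappa}
\]
per block, which bounds the partition function from below. So the event is $C\ell^de^{-m\beta\kappa}$-controlled. By the choice of $m$, the set $\cB'$ is rare.

Suppose that the walk visits a site $v$ farther than $5\ell$ from $\BB^c$, where $z=z(v)\notin\cB'$ is $1$-good in both samples. Follow the walk from $v$ until it leaves $B_z^1$. By Lemma~\ref{lem:cost}, both ends of every transverse step are heavy.

We claim that any $3\lambda$ consecutive sites of this part of the walk include a heavy one. Otherwise they form a straight segment. By the failure of (1), some site $x$ in its middle part is exceptional in $\sigma$. Since $x$ is not heavy, Lemma~\ref{lem:cost} shows that $x$ is a vacancy, that $x\pm e_1$ are not exceptional in $\sigma$, and that none of these three sites is exceptional in $\sigma'$. Then one of $x\pm e_1$ is covered by a common dimer, a contradiction.

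The first $m'$ heavy sites after $v$ therefore realize (2), which is again a contradiction. So Lemma~\ref{lem:reach} applies.
\end{proof}

\subsection{Rare vacancies: $\mu\ge3a$}

For the rest of the section, $\mu\ge3a$, that is, $h\le\tau$.

\subsubsection{Particles and words}

Write sites as $(t,y)\in\Z\times\Z^{d-1}$. We call $t$ the \textbf{time} and $\Z\times\{y\}$ a \textbf{chain}. We refer to $\sigma$ and $\sigma'$ as \textbf{colors} $1$ and $2$. A site is even or odd according to the sum of its coordinates.

An edge of a chain carries a \textbf{particle} of a given color if its earlier endpoint is even and it is a dimer of that color, or if its earlier endpoint is odd and it is not. The presence of a particle changes along a chain only at exceptional sites. An even exceptional site absorbs a particle, and an odd one emits a particle. Thus a transverse dimer is a \textbf{hop} to a neighboring chain, and a vacancy creates or destroys a particle. Conversely, any sequence of possible moves, placed at distinct times of the right parity, describes a pair of configurations.

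By~\eqref{eq:shift}, the weight of each color is
\begin{equation}\label{eq:weight}
h^{\#\text{vacancies}}\;\tau^{\#\text{hops}}\;\eps^{-\#\text{contacts}},
\end{equation}
where a contact is a pair of consecutive exceptional sites on a chain or a pair of linked transverse dimers. Two moves, of any colors, \textbf{touch} if they have sites that coincide or are consecutive on a chain, or if they are linked transverse dimers. Contacts arise only between touching moves.

The \textbf{uncolored configuration} $\one_\sigma+\one_{\sigma'}$ records the moves without their colors, and the number $N\in\{0,1,2\}$ of particles on each edge of a chain. An edge with $N=1$ is a \textbf{strand}. Strands are the edges of chains that lie in $\sigma\triangle\sigma'$, and a strand has the color of its particle. If $N\in\{0,2\}$, we call the chain \textbf{loose} at that time.

A \textbf{state} on a finite set of chains is a pair $\eta=(n,n')$ of subsets, the positions of the particles of the two colors. Its \textbf{profile} is $N=\one_n+\one_{n'}$, and its swap is $\bar\eta=(n',n)$. A \textbf{word} $w$ is a sequence of profiles $N_0,\dots,N_m$ in which consecutive terms differ by one move. Let $W_w$ be the matrix whose $(\zeta,\eta)$ entry counts the colorings of these moves that turn a state $\eta$ of profile $N_0$ into $\zeta$. Concatenating words multiplies these matrices. If $w$ has $v$ vacancies, put $\wt(w)=h^v\tau^{m-v}$. Finally, let
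\[
S(\zeta,\eta)=|\zeta\rangle\langle\eta|+|\bar\zeta\rangle\langle\bar\eta| .
\]

\begin{lemma}\label{lem:span}
Let $Y\subset\Z^{d-1}$ be a cube of side $R/4$, and let $Y^+$ be the concentric cube of side $R/4+2$. Let $\eta$ be a state on $Y^+$ with a loose chain in $Y^+\setminus Y$. Suppose that $\zeta$ is obtained from $\eta$ by moves in $Y$, of which $v$ are vacancies. Then $S(\zeta,\eta)$ is a linear combination of matrices $W_w$, for words $w$ on $Y^+$ with at most $v$ vacancies.
\end{lemma}

There are finitely many cases, so the number of words, their lengths and the coefficients are bounded by a constant.

\begin{proof}
\emph{Step 1: projections.} Fix a profile $N$ with a loose chain. Let $\mathcal A$ be the algebra spanned by the matrices of vacancy-free words from $N$ to $N$. We regard it as acting on the colors of the strands. Let $Z_y=\pm1$ be the color of the strand at $y$. We claim that $Z_yZ_{y'}\in\mathcal A$ for any two strands.

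A hop between a strand and an adjacent loose chain exchanges the two and keeps the color of the strand. Call this a \emph{slide}; it is undone by the reverse slide. Conjugating by slides along a Hamiltonian path of $Y^+$, we may assume that the strands fill an initial segment of that path. Since $Z_y^2=1$, it is enough to treat adjacent strands $y_1,y_2$.

As $d\ge3$, they lie on a unit square $y_1y_2y_3y_4$. The set $Y^+\setminus\{y_1,y_2\}$ is connected. So, after further slides, we may assume that $y_3$ or $y_4$ is loose.

For two strands $y_i,y_j$, let $P_{ij}$ exchange their colors, and let
\[
U_{ij}=(|12\rangle+|21\rangle)(\langle12|+\langle21|)
\]
act on their colors. A hop from $y_1$ to $y_2$ followed by the reverse hop gives $U_{12}\in\mathcal A$. Since $Z_{y_1}Z_{y_2}=P_{12}-U_{12}$, it remains to show that $P_{12}\in\mathcal A$.

If both $y_3$ and $y_4$ are loose, slides around the square exchange the two strands and also the two loose chains. If one loose chain is empty and the other full, two hops exchange them back and multiply the matrix by $2$. So $P_{12}\in\mathcal A$.

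Otherwise the square has three strands, say $y_1,y_2,y_3$. Sliding the loose chain once around the square permutes them cyclically. Hence $U_{13},U_{23}\in\mathcal A$. A check on the eight colorings gives
\[
P_{12}=\mathrm{Id}+U_{13}U_{23}+U_{23}U_{13}-U_{13}-U_{23},
\]
and the claim follows.

The functions $Z_yZ_{y'}$ determine a coloring up to the swap. So, for every state $\xi$ with a loose chain, the projection $\Pi_\xi$ onto the span of $\xi$ and $\bar\xi$ is a combination of vacancy-free words.

\emph{Step 2: a path of states.} Call a state \emph{diagonal} if its two colors agree on $Y$. Its \emph{sector} $(k,k')$ lists the numbers of particles of each color in $Y$. We find a path of single moves $\eta=\xi_0,\dots,\xi_s=\zeta$ in $Y$, with at most $v$ vacancies, such that no $\xi_j$ with $0<j<s$ is diagonal.

If $k\ne k'$, hops connect all states of the sector, and none is diagonal. If $0<k=k'<|Y|$, a state is a placement of two labelled pebbles on the graph of $k$-subsets of $Y$, whose edges are hops. This graph is connected and contains a cycle, obtained by moving particles around a unit square. Two pebbles on such a graph can be brought from any pair of distinct vertices to any other without meeting, because they can be exchanged on the cycle. So the non-diagonal states of the sector are connected, and each diagonal state is adjacent to one of them.

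Now choose a shortest lattice path from the sector of $\eta$ to that of $\zeta$ which avoids $(0,0)$ and $(|Y|,|Y|)$, except possibly at its ends. It has at most $v$ steps. Each step is realized by one vacancy. The states before and after it can be taken non-diagonal, unless they lie in one of those two sectors. This gives the required path.

\emph{Step 3.} Let $w_j$ be the one-move word from the profile of $\xi_{j-1}$ to that of $\xi_j$. A single move can turn $\xi_{j-1}$ into both $\xi_j$ and $\bar\xi_j$ only if one of $\xi_{j-1},\xi_j$ equals its own swap. In all cases,
\[
\Pi_{\xi_j}W_{w_j}\Pi_{\xi_{j-1}}=S(\xi_j,\xi_{j-1}).
\]
The intermediate states differ from their swaps, so the product of these matrices is $S(\zeta,\eta)$. Every $\xi_j$ has a loose chain outside $Y$, so Step~1 applies to it. If $s=0$, then $S(\eta,\eta)$ is a multiple of $\Pi_\eta$.
\end{proof}

\subsubsection{Gadgets}

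Let $\Lambda$ be the smallest power of two with $\Lambda\ge\beta^{-1/2}/\tau$, and set
\[
r=\beta^{0.9},\qquad p=\eps^{1/R}.
\]
The \textbf{cell} $(k,y)$ is the part of chain $y$ with $k\Lambda\le t<(k+1)\Lambda$. The cells with a given $k$ form a \textbf{slab}. Distances and adjacency between cells refer to the indices $(k,y)\in\Z^d$. A cell contains a move if it contains one of its sites.

A cell is \textbf{notched} if it is entered by a strand and its only moves are two vacancies, at times $k\Lambda+\Lambda/2$ and $k\Lambda+\Lambda/2+3$. A notched cell is also left by a strand, and it has weight $h^2$ for each of the four colorings of the two strands. A cell is \textbf{idle} if it is notched or contains no move. It is \textbf{crowded} if it contains a move that touches another move.

Independently of everything else, \textbf{select} each cell with probability $p$. A cell is \textbf{marked} if it is crowded or selected. The \textbf{halo} of a marked cell $(k,y)$ consists of the cells $(k',y')$ with $|k'-k|\le1$ and $|y'-y|\le3r$. A cell is \textbf{active} if it is not idle or lies in a halo. A \textbf{gadget} is a $\boxtimes$-component of active cells.

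Gadgets and inactive cells are called \textbf{pieces}. An edge of a chain that joins two different pieces is a \textbf{junction}. Transverse dimers and touching moves never join different pieces. The selected cells ensure that a marked cell is rarely crowded.

The \textbf{filling} of a gadget $\Gamma$ is the uncolored configuration on it. It is \textbf{regular} if no two moves touch. A move of $\Gamma$ is a \textbf{helper} if no other move of $\Gamma$ comes both within time $2\Lambda$ and within transverse distance $R$ of it. The gadget is \textbf{tame} if its diameter is at most $\beta^3$ cells and its filling either is regular or satisfies all of the following.
\begin{enumerate}[label=(T\arabic*)]
\item It has at most $\beta^{4d}$ moves.
\item Every cube of side $R$ meets at most $R/8$ moves.
\item For each crowded cell $(k,y)$, each of the slabs $k-1$ and $k$ has a helper within transverse distance $2r$ of $y$.
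\end{enumerate}
All other gadgets are \textbf{wild}. Tameness depends only on the gadget and its filling.

A piece is \textbf{interior} if it is contained in $\BB$, and \textbf{exterior} otherwise. Let $\cF$ be generated by the marked cells, the active cells, the set of wild gadgets, the particle numbers $N$ on all junctions, and both samples on all edges meeting exterior pieces. Let $\omega$ denote the colors of the strands on junctions.

By the DLR equations and~\eqref{eq:weight}, the conditional law given $\cF$ is a product over the interior pieces, coupled only through $\omega$. In a gadget $\Gamma$, a colored filling has the weight~\eqref{eq:weight} of its two colors, multiplied by
\begin{equation}\label{eq:markweight}
p^{-\#\text{crowded cells}} .
\end{equation}
The filling must also be \textbf{admissible}: its crowded cells are marked, its cells outside the halos are not idle, and it makes $\Gamma$ tame or wild as prescribed. Let $F_\Gamma(\omega)$ be the total weight of the admissible colored fillings with junction colors $\omega$. It is unchanged when all junction colors of $\Gamma$ are swapped.

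\subsubsection{Repairing the clusters}

A \textbf{pairing} $M$ of $\Gamma$ is a family of disjoint pairs of its junction strands, each pair labelled ``equal'' or ``opposite''. Let $\one_M(\omega)$ indicate that the colors obey these labels.

\begin{proposition}[Positive representation]\label{prop:positive}
If $\Gamma$ is tame, then $F_\Gamma=\sum_Mc_M\one_M$ with all $c_M\ge0$.
\end{proposition}

\begin{proof}
Fix a regular filling. Its colorings all have the same weight. They are obtained from one another by swapping the samples independently along the paths and cycles of $\sigma\triangle\sigma'$. So this filling contributes a nonnegative multiple of some $\one_M$.

We will write the total contribution of the irregular fillings as a linear combination of the contributions of admissible regular fillings, with coefficients in $[-1,1]$. This proves the proposition.

A \emph{wire} is a maximal run of cells of $\Gamma$ on one chain. We regard states and words as living on the wires. A contribution to $F_\Gamma$ is then a matrix from the states at the starts of the wires to the states at their ends. Put $V(n)=(\Lambda/2)^n/n!$.

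\emph{Step 1: regular fillings.} A \emph{scheme} is a word on the wires, with the prescribed initial and final profiles, together with nondecreasing slab labels for its moves. We require that each move lie in $\Gamma$ when placed in its slab, and that each cell of $\Gamma$ outside the halos receive a move.

A \emph{realization} of a scheme $w$ places its moves in order, at times of the right parity in their slabs, at least $4$ apart. It creates no touching moves and no notch. So it is an admissible regular filling, and it contributes $\wt(w)W_w$. Different schemes have different realizations. If $w$ has $n_k$ moves in slab $k$ and at most $\beta^{5d}$ moves in total, then its number of realizations is at least
\begin{equation}\label{eq:lower}
\prod_k\binom{\Lambda/2-2n_k}{n_k}\ge\frac12\prod_kV(n_k).
\end{equation}

\emph{Step 2: atoms.} Take an admissible irregular filling. Group its moves into classes connected by touching. Then repeatedly merge two classes whose bounding boxes intersect, as in~\cite{AL}. A class of $k$ moves has a bounding box with sides at most $2k$. By (T2) and induction, every class has at most $R/8$ moves.

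The final classes are the \emph{atoms}. An atom is \emph{compound} if it has more than one move. A compound atom contains touching moves. It therefore lies in a halo, and it accounts for at most $R/4$ crowded cells.

Each atom defines a matrix: the sum, over the colorings of its moves, of the weight~\eqref{eq:weight} times the resulting change of state. This matrix commutes with the swap. Consider a compound atom with $v$ vacancies. Since $e^{-\beta(\mu+a)/2}=\eps^2h/\tau$, formula~\eqref{eq:gk} and Lemma~\ref{lem:cost}(ii) bound the entries of its matrix by
\begin{equation}\label{eq:entry}
C\eps^4(h/\tau)^v .
\end{equation}
If both colors occur among its moves, each color supplies a factor $\eps^3$, so the bound holds in that case too.

Order the atoms by their earliest times, breaking ties by a fixed rule, and label each with the slab of its earliest time. Bounding boxes that share a chain have disjoint time ranges. So the contribution of the filling is~\eqref{eq:markweight} times the ordered product of the matrices of its atoms.

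The \emph{type} of the filling is this ordered, labelled list, with each atom recorded up to an even shift in time. Consider a type with $n_k$ atoms in slab $k$, of which $j\ge1$ in total are compound. Its number of fillings is at most
\begin{equation}\label{eq:upper}
\prod_k\binom{\Lambda/2+n_k}{n_k}\le2\prod_kV(n_k).
\end{equation}
For each of them, the factor~\eqref{eq:markweight} is at most $p^{-jR/4}=\eps^{-j/4}$.

\emph{Step 3: substitution.} Fix a type, and one admissible filling of that type. For each compound atom, use (T3) to choose a helper in the slab of its label. A helper is an atom by itself, and it commutes with all other atoms with the same label. It changes $N$ by one on its chain, so that chain is loose either before or after it. Move the helper to the end of its slab in the first case, and to the front in the second. The product of matrices is unchanged. Now, whenever a compound atom acts, there is a loose chain within distance $2r+R$ of it.

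Let $Y$ be a cube of side $R/4$ containing the chains of this atom. The loose chain lies outside $Y^+$. On a shortest path from it to $Y$, take the last loose chain outside $Y$, and slide it to $Y^+\setminus Y$. This uses at most $Cr$ slides, all inside a halo and away from $Y$.

The matrix $O$ of the atom equals these slides, followed by the atom, followed by the reverse slides. The middle factor is a combination of matrices $S(\zeta,\eta)$ to which Lemma~\ref{lem:span} applies. A word of length $m$ with at most $v$ vacancies has $\wt(w)\ge\tau^m(h/\tau)^v$. Together with~\eqref{eq:entry}, this gives
\begin{equation}\label{eq:subst}
O=\sum_wc_w\wt(w)W_w,\qquad |c_w|\le C\eps^4\tau^{-m(w)},
\end{equation}
where the sum has at most $C$ terms and the lengths satisfy $m(w)\le Cr$.

Substitute~\eqref{eq:subst} for every compound atom, giving the new moves the slab label of the atom. Each resulting term is a scheme with at most $\beta^{5d}$ moves. Indeed, the new moves lie in halos, and moves outside the halos keep their cells.

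\emph{Step 4: comparison of weights.} Replacing one atom by $m$ moves divides $\prod_kV(n_k)$ by at most $\Lambda(2\beta^{5d}/\Lambda)^m$. We compare the coefficient of a term with the number of realizations of its scheme. By~\eqref{eq:lower}, \eqref{eq:upper} and~\eqref{eq:subst}, the ratio is at most $4$ times a product of $j$ factors, one for each compound atom. Each factor is at most
\[
C\eps^{-1/4}\,\eps^4\Lambda\Bigl(\frac{2\beta^{5d}}{\tau\Lambda}\Bigr)^{m}
\le\eps^{3/4}\beta^{Cr}\le\eps^{1/2}.
\]
Here we used $\beta^{-1/2}\le\tau\Lambda\le1$ and $r\log\beta=o(\beta)$.

A given scheme arises from at most $\beta^{Cj}$ terms with $j$ compound atoms. To recover such a term, it suffices to specify the following. For each compound atom, give its shape, location and label and the two ends of its subword. For each moved helper, give its old and new places in the order.

Spread the total coefficient of each scheme evenly over its realizations. Each admissible regular filling then receives a coefficient of modulus at most
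\[
4\sum_{j\ge1}\bigl(\beta^C\eps^{1/2}\bigr)^j\le1 .\qedhere
\]
\end{proof}

\subsubsection{Wild gadgets are rare}

\begin{lemma}\label{lem:tame}
There is a rare set $\cB_1$ with the following property. If $z\notin\cB_1$ is $1$-good in both samples, then every gadget meeting $B_z^1$ is tame.
\end{lemma}

\begin{proof}
A \emph{patch} is an $r\times r$ square of cells in one slab, parallel to $e_2$ and $e_3$. Let $z\in\cB_1$ if one of the following occurs in $B_z^2$.
\begin{enumerate}[label=(\arabic*)]
\item A $\boxtimes$-connected set of at most $\beta^2$ cells contains $\beta^2$ sites with $H_x^+\ge3a$.
\item A cube with $3\beta^3$ cells per side contains $\sqrt\beta$ sites with $H_x^+\ge4a$, or $\sqrt\beta$ selected cells.
\item In some patch, fewer than $\beta^{1.2}$ cells contain a move of $\sigma$.
\item There are a grid of cubes of side $4D$ and $\beta^{1.1}$ cells of a patch, at mutual distances greater than $20D$, as follows. Within time $3\Lambda$ and transverse distance $8D$ of each of these cells, there is one block with $H^+\ge4a$ or there are two blocks with $H^+\ge3a$.
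\end{enumerate}

\emph{The set $\cB_1$ is rare.} The selected cells are independent, and $\ell^d(\beta^Cp)^{\sqrt\beta}\le e^{-\beta}$. So they contribute a rare set. We check that the other events are $e^{-\beta}$-controlled.

In (1) and (2), keep a fraction $D^{-d}$ of the sites that are congruent modulo $D$, and apply Lemma~\ref{lem:energy}. With $k=\beta^2/D^d$, the respective bounds are
\[
\ell^dC^{\beta^2}\binom{\beta^2\Lambda}{k}(C\tau)^k\le\ell^dC^{\beta^2}(C\beta^{-1/2})^k
\qquad\text{and}\qquad
C\ell^d\bigl(\beta^C\Lambda\eps^4\bigr)^{\sqrt\beta/D^d}.
\]
For (4), with $k=\beta^{1.1}$, the bound is
\[
C\ell^d\binom{r^2}{k}\bigl(C\Lambda\eps^4+C\Lambda^2\tau^2\bigr)^k\le C\ell^d(C\beta^{-0.3})^k .
\]

For (3), we first bound the torus partition function from below. Tile the torus by boxes of size $\Lambda_0\times2\times1\times\dots\times1$, where $\Lambda_0$ is an even integer close to $10/\tau$. Fill each box with $e_1$-dimers and two transverse dimers, neither adjacent to the other or at an end. These fillings have total weight at least $\binom{\Lambda_0/2-2}{2}\tau^2\ge e$ per box. So the partition function is at least $e^{c\tau L^d}$.

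The configurations without moves have total weight $2^{L^{d-1}}$. Hence the event that a cell contains no move of $\sigma$ has seminorm at most $e^{-c\tau\Lambda}$. The bound for (3) is therefore
\[
C\ell^d\,(r^2)^{\beta^{1.2}}\exp(-c\beta^{-1/2}r^2)\le\exp(-c\beta^{1.3}).
\]
All four bounds are at most $e^{-\beta}$.

\emph{Tameness.} Let $z\notin\cB_1$ be $1$-good in both samples. We work inside $B_z^{3/2}$. By Lemma~\ref{lem:cost}, every site of a move has $H_x^+\ge3a$, and every crowded cell contains a site with $H_x^+\ge4a$.

By the failure of (1), components of non-idle cells have fewer than $\beta^2$ cells, and each cell contains at most $2\beta^2$ moves. A path of active cells of diameter $\beta^3$ would thus meet the halos of at least $c\beta$ different marked cells. This contradicts the failure of (2). So every gadget meeting $B_z^1$ has diameter at most $\beta^3$, and (T1) follows. Proposition~\ref{prop:background}(ii) gives (T2).

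For (T3), it suffices to show that every patch contains a move with no other move within time $2\Lambda$ and transverse distance $R$. Suppose not. By the failure of (3), there are $\beta^{1.2}$ cells of the patch, each containing a move that has another move nearby.

For such a pair of moves, with sites $x$ and $x'$, choose a grid of cubes of side $4D$ in which each of $Q(x)$ and $Q(x')$ lies inside a block. By Lemma~\ref{lem:cost}, we obtain either two blocks with $H^+\ge3a$ or one block with $H^+\ge4a$. A fixed positive fraction of the cells are far apart and use the same grid. Then (4) occurs, a contradiction.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:decouple} for $\mu\ge3a$}

We enlarge the probability space as in the Edwards--Sokal coupling~\cite{ES}. For each interior tame gadget, independently, choose a pairing $M_\Gamma$ with probability $c_M\one_M(\omega)/F_\Gamma(\omega)$. Let $\mathcal I$ be the set of interior inactive cells entered by a strand, and let $J\subseteq\mathcal I$ be the set of notched ones. Given $\cF$, the law of $(\omega,(M_\Gamma),J)$ is proportional to
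\begin{equation}\label{eq:ES}
h^{2|J|}\prod_{\Gamma\text{ tame}}c_{M_\Gamma}\one_{M_\Gamma}(\omega)
\prod_{\Gamma\text{ wild}}F_\Gamma(\omega)
\prod_{b\in\mathcal I\setminus J}\one\{\text{the two junctions of $b$ have equal colors}\}.
\end{equation}

\emph{The swap.} Join two junction strands if they are paired by some $M_\Gamma$, belong to the same interior wild gadget, or are the two ends of a cell in $\mathcal I\setminus J$. Let $\mathcal C$ be the union of the components of the junction strands of the pieces meeting $A$. Let $\mathcal R$ be the event that an exterior piece meets $A$ or has a junction in $\mathcal C$.

Outside $\mathcal R$, swapping the colors on $\mathcal C$ preserves~\eqref{eq:ES}. Given $\cF$, $\omega$ and $J$, the colored fillings of the gadgets are independent of each other and of the pairings. The swap reverses all junction colors of every piece that meets $A$. So it reverses the sign of the conditional expectation of $f(\sigma)-f(\sigma')$. Since $g(\sigma)$ is $\cF$-measurable,
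\begin{equation}\label{eq:R}
\bigl|\E[(f(\sigma)-f(\sigma'))g(\sigma)]\bigr|\le2\,\P(\mathcal R).
\end{equation}

\emph{Cutting the paths.} Condition on $\cF$ and the pairings. Adding a cell to $J$ removes a constraint from~\eqref{eq:ES} and adds a factor $h^2$. So, given the status of all other cells, each cell of $\mathcal I$ is notched with probability at least $h^2/2$.

The pairings and the cells of $\mathcal I$ join the junction strands into disjoint paths and cycles, which we call \emph{lines}. Call $z$ \emph{crossed} if $B_z^2\subseteq\BB$, all gadgets meeting $B_z^1$ are tame, and some line runs from $B_z^{2/3}$ out of $B_z^1$ without passing through a notched cell.

There are at most $C\ell^d$ choices for the starting junction and the direction. Gadgets are separated by inactive cells and have diameter at most $\beta^3$. So each such stretch of a line passes through at least $c\ell/(\beta^3\Lambda)$ cells of $\mathcal I$ inside $B_z^1$. Therefore $z$ is crossed with conditional probability at most
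\[
C\ell^d\exp\Bigl(-\frac{ch^2\ell}{\beta^3\Lambda}\Bigr)\le e^{-\beta},
\]
because $h^2\ell/\Lambda\ge e^{2\beta a}$. This bound also holds given the notches outside $B_z^1$. Hence the set $\cB_2$ of crossed points is rare.

\emph{Conclusion.} On $\mathcal R$, there is a sequence of pieces from one meeting $A$ to an exterior one, connected through successively joined junctions of $\mathcal C$. Let $v$ be a site of one of these pieces, farther than $5\ell$ from $\BB^c$. Suppose that $z=z(v)\notin\cB_1$ is $1$-good in both samples. By Lemma~\ref{lem:tame}, the sequence then follows a single line, through no notched cell, from the piece of $v$ until it leaves $B_z^1$. So $z\in\cB_2$.

Lemma~\ref{lem:reach}, with $\cB'=\cB_1\cup\cB_2$, gives $\P(\mathcal R)\le C|A|e^{-L/\ell}$. Together with~\eqref{eq:R}, this proves Proposition~\ref{prop:decouple}.\qed

\section{Nematic order}\label{sec:nematic}

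\begin{proof}[Proof of Theorem~\ref{thm:main}]
By permuting coordinates, Proposition~\ref{prop:decouple} holds for every orientation. Take $g=1$ and let $\BB$ grow. This shows that there is at most one $i$-oriented measure, which we call $\P_i$ if it exists.

If both samples have law $\P_i$, the expectation in Proposition~\ref{prop:decouple} is $\operatorname{Cov}_{\P_i}(f,g)$. This gives (c). It also shows that tail events are independent of local events, so $\P_i$ is extremal.

Let $\P$ be a periodic Gibbs measure. Each $\Omega_i$ is a tail event invariant under $\ell\Z^d$. So $\P(\,\cdot\mid\Omega_i)$ is an $i$-oriented measure whenever $\P(\Omega_i)>0$. By Proposition~\ref{prop:orient}, $\P=\sum_i\P(\Omega_i)\P_i$, which is (d).

A limit of torus measures is a periodic Gibbs measure, so some $\P_i$ exists. Let $\gamma$ be a lattice symmetry that maps $\pm e_i$ to $\pm e_j$. Then $\gamma\P_i$ is periodic and extremal, so by (d) it equals some $\P_k$. The bounds in Proposition~\ref{prop:orient} force $k=j$. Thus all $d$ measures exist, and (a) holds.

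Finally, by translation invariance, an edge parallel to $e_i$ is a dimer with probability $\frac12\P_i(\chi_i(0)=1)$. So (b) follows from Proposition~\ref{prop:orient}.
\end{proof}

\appendix

\section{The Peierls estimate for rare sets}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:peierls}]
The \emph{hull} of a finite $\boxtimes$-connected set $S$ is the union of $S$ and the finite nearest-neighbor components of its complement. At most $C^j$ such sets of size $j$ have a given point $z$ in their hull. Each of them lies in $\cB$ with probability at most
\[
\min\{q^j,\rho\}\le q^{j/2}\sqrt\rho .
\]
So, almost surely, all $\boxtimes$-components of $\cB$ are finite, and every point lies in finitely many of their hulls.

Two of these hulls are either nested or not $\boxtimes$-adjacent. The points outside a hull and $\boxtimes$-adjacent to it form a connected set~\cite{Tim}. A path can therefore be rerouted around each maximal hull. It follows that the complement $I_0$ of the union of the hulls is infinite and connected, and that the $\boxtimes$-components of $\Z^d\setminus I_0$ are the maximal hulls. Every infinite $\boxtimes$-connected set meets $I_0$. Hence $\Z^d\setminus\cB$ has exactly one infinite component $I$, and $I\supseteq I_0$.

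If $z\notin I$, then $z$ lies in a hull. Summing the bound above over $j\ge1$ gives $\P(z\notin I)\le C\sqrt\rho$. A hull of diameter at least $k$ comes from a component with at least $k+1$ points. Summing $(Cq)^j$ over $j\ge k+1$ gives the last assertion.
\end{proof}

\end{document}
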